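\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\interior}{\mathsf{int}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bbe}{\mathbf{e}}
\newcommand{\parabold}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Extremism Is the Rule:\\Dimension Analysis of Multiplicative Weights in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

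\begin{document}
\maketitle

\begin{abstract}
Cheung and Piliouras proved that Multiplicative Weights Updates (MWU) in a generic zero-sum game returns infinitely often to the vicinity of pure strategy profiles, for a dense set of starting points and a very small step-size. We show that this behavior, called extremism, occupies asymptotically all of the time, and does so for every step-size.
\begin{enumerate}[leftmargin=0.2in]
\item Consider an $n\times m$ game with no tie in any row or column. Outside a set of starting points of Hausdorff codimension at least two, all but $O(T^{1-1/(n+m-2)}\ln\frac1\delta)$ of the first $T$ rounds are $\delta$-close to a pure profile. If there is no pure equilibrium and $\delta$ is small, the number of remaining rounds has exactly the order of the total regret.
\item In every zero-sum game, ties allowed, the variance of the realized payoff tends to zero in time average, again outside a set of codimension at least two.
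\item Codimension two is optimal, even in Rock-Paper-Scissors. That game has a two-dimensional set of starting points from which both players randomize forever.
\end{enumerate}
The proofs replace volume by Hausdorff measures of fractional dimension in the dual space.
\end{abstract}

\section{Introduction}\label{sect:intro}

In a zero-sum game such as Rock-Paper-Scissors, equilibrium theory advises both players to randomize. Learners who run Multiplicative Weights Updates (MWU) with a constant step-size do not follow this advice. Bailey and Piliouras~\cite{BP2018} and Cheung~\cite{Cheung2018} showed that they drift away from a fully mixed equilibrium, toward the boundary of the strategy space. But the boundary consists of many faces, and its points can still be highly mixed. Where on the boundary is the time spent?

Cheung and Piliouras gave a first answer by volume analysis, a method they brought to discrete-time learning in~\cite{CP2019} (see also~\cite{CT2021}). Their \emph{extremism theorem}~\cite[Theorems 9 and 10]{CP2020} concerns games in which (A) no $2\times2$ sub-matrix is trivial and (B) no row or column contains a tie. For small $\delta$, it provides a dense set of starting points from which, at some time, both players put probability at least $1-\delta$ on a single strategy. Under further mild conditions this happens infinitely often. The step-size must be below a large power of $\delta$. For Rock-Paper-Scissors, which violates (A) and is treated separately there, it must be below $\delta^{22}/(34\times10^6)$. So the theorem does not say whether a \emph{fixed} step-size brings play arbitrarily close to pure profiles. It also allows the visits to be rare, and the dense set to have measure zero.

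The closest later result that we know of is due to Bailey, Nagarajan and Piliouras~\cite{BNP2021}. They study \emph{stochastic} MWU, in which the updates use sampled actions. For games without ties and small step-sizes, they show that the limiting time-averaged distributions are supported on pure profiles. Sampling noise moves that process off every mixed profile. The deterministic dynamic, in contrast, has mixed fixed points on faces of the strategy space, and an orbit may linger near them. For gradient descent in $2\times2$ games, Bailey and Piliouras~\cite{BP2019} used long stays at pure profiles to prove a $\Theta(\sqrt T)$ regret bound.

\parabold{Our Contributions, and Roadmap.}
We strengthen the extremism theorem in its hypotheses, its range of step-sizes, its set of starting points and its conclusion; see Figure~\ref{fig:main}. We also show that the new bound on the exceptional starting points is the best possible. Section~\ref{sect:prelim} sets up the dynamic. Sections~\ref{sect:unavoid} and~\ref{sect:extremism} present the results on unavoidability and extremism. Section~\ref{sect:dimension} develops the main tool, and Section~\ref{sect:sharp} treats sharpness. Proofs that are not given in these sections are in the appendix.

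\begin{figure}[htp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Cheung and Piliouras~\cite{CP2020} & Theorem~\ref{thm:main}\\
\hline
Games & (A) and (B) & (B)\\
Step-size & below a power of $\delta$ & arbitrary\\
Starting points & a dense set & all, up to codimension $2$ (optimal)\\
Extremal rounds & infinitely many & all but $O(T^{1-1/(n+m-2)}\ln\frac1\delta)$ out of $T$\\
\hline
\end{tabular}
\caption{Extremism of MWU in $n\times m$ zero-sum games. Theorem~\ref{thm:general} covers games that violate (B).}\label{fig:main}
\end{figure}

\parabold{Extremism (Section~\ref{sect:extremism}).}
The bound in Figure~\ref{fig:main} is uniform in $\delta$. Hence, for any $c<1/(n+m-2)$, all but a vanishing fraction of the first $T$ rounds are within $\exp(-T^c)$ of a pure profile. Condition (B) cannot simply be deleted, because MWU never separates two copies of the same strategy. What holds in every zero-sum game is that the players stop randomizing between outcomes with different payoffs (Theorem~\ref{thm:general}).

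The reason is as follows. Near a mixed fixed point, MWU stretches at least two directions of the dual space exponentially, and it shrinks no direction exponentially. Yet a bounded set can spread only at linear speed. So the starting points that linger near such fixed points must be very thin in two directions.

\parabold{Exceptional Starting Points (Section~\ref{sect:sharp}).}
If the equilibrium is unique and fully mixed, every other orbit diverges to the boundary~\cite{BP2018,Cheung2018}. One might therefore expect extremism from \emph{every} non-equilibrium starting point. We disprove this in Rock-Paper-Scissors, for every step-size (Theorem~\ref{thm:RPS}).

\parabold{Unavoidability (Section~\ref{sect:unavoid}).}
The proof in~\cite{CP2020} rests on the fact that a dense set of orbits must leave any region of uniform volume expansion. We show that in zero-sum games, almost every orbit spends only $O(\ln T)$ of its first $T$ rounds in such a region. Under (A), this bounds the number of rounds in which both players randomize.

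\section{Preliminary}\label{sect:prelim}

\subsection{Games}

We consider a zero-sum game $(A,-A)$ with $A\in[-1,1]^{n\times m}$ and $n,m\ge2$. The \emph{primal space} $\Delta=\Delta^n\times\Delta^m$ consists of the mixed profiles $w=(x,y)$. Its dimension is $d:=n+m-2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\bbe_j$ for a standard basis vector. The two conditions of~\cite{CP2020} can be written as follows.
\begin{enumerate}
\item[(A)] $A_{jk}-A_{j'k}-A_{jk'}+A_{j'k'}\ne0$ whenever $j\ne j'$ and $k\ne k'$.
\item[(B)] There is $\alpha>0$ such that any two entries in the same row or column differ by at least $\alpha$.
\end{enumerate}

Let
\[
\Sigma_x:=\mathrm{diag}(x)-xx\trans=\tfrac12\sum_{j,j'}x_jx_{j'}(\bbe_j-\bbe_{j'})(\bbe_j-\bbe_{j'})\trans,
\qquad \mu_x:=\mathrm{tr}\,\Sigma_x=\sum_{j\ne j'}x_jx_{j'},
\]
and define $\Sigma_y,\mu_y$ likewise. Note that $1-\max_jx_j\le\mu_x\le1$. We use three measures of randomization:
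\begin{align}
\mu(w)&:=\mu_x+\mu_y,\qquad\qquad
\nu(w):=(Ay)\trans\Sigma_x(Ay)+(A\trans x)\trans\Sigma_y(A\trans x),\nonumber\\
C(w)&:=\mathrm{tr}(\Sigma_xA\Sigma_yA\trans)
=\tfrac14\sum_{j,j',k,k'}x_jx_{j'}y_ky_{k'}\,(A_{jk}-A_{j'k}-A_{jk'}+A_{j'k'})^2.\label{eq:C}
\end{align}
The function $C$ is the volume coefficient of~\cite{CP2019,CP2020}. Let $\Var(w)$ be the variance of $A_{jk}$ when $j\sim x$ and $k\sim y$ are independent. The variable $A_{jk}-x\trans Ay$ is the sum of the uncorrelated variables $(\bbe_j-x)\trans Ay$, $x\trans A(\bbe_k-y)$ and $(\bbe_j-x)\trans A(\bbe_k-y)$. Together with $|A_{jk}|\le1$, this gives
\begin{equation}\label{eq:anova}
\Var=\nu+C\le1,\qquad \nu\le2\mu,\qquad C\le4\mu_x\mu_y\le\mu^2 .
\end{equation}

\subsection{MWU in Primal and Dual Spaces}

Throughout, the step-size $\ep>0$ is fixed and arbitrary. MWU is the continuous map $F:\Delta\to\Delta$, $F(x,y)=(x',y')$, where
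\[
x'_j=\frac{x_j\exp(\ep[Ay]_j)}{\sum_ix_i\exp(\ep[Ay]_i)},\qquad
y'_k=\frac{y_k\exp(-\ep[A\trans x]_k)}{\sum_iy_i\exp(-\ep[A\trans x]_i)}.
\]
Its fixed points are exactly the zeros of $\nu$. A \emph{starting point} is a point $w^0\in\interior(\Delta)$, and $w^t:=F^t(w^0)$.

As in~\cite{EA1983}, we use a reduced dual space, $\calD:=\{(p,q)\in\rr^n\times\rr^m:\sum_jp_j=\sum_kq_k=0\}$. Let $P$ be the orthogonal projection onto $\calD$. The map $\tG(p,q)=(x,y)$ with $x_j\propto e^{p_j}$ and $y_k\propto e^{q_k}$ is a diffeomorphism from $\calD$ onto $\interior(\Delta)$. In the dual space, MWU becomes
\[
\Phi(z):=\tG^{-1}(F(\tG(z)))=z+\ep P(Ay,-A\trans x),\qquad\text{where }(x,y)=\tG(z).
\]
We will often use three elementary facts.
\begin{itemize}
\item $|\Phi(z)-z|\le\ep\sqrt{n+m}$.
\item $F$ multiplies each coordinate by a factor in $[e^{-2\ep},e^{2\ep}]$.
\item Moving each of $p,q$ by at most $\rho$ multiplies each coordinate of $\tG(p,q)$ by a factor in $[e^{-2\rho},e^{2\rho}]$.
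\end{itemize}
Constants in $O,\Omega,\Theta$ may depend on the game, the step-size, the starting point and other parameters that have been fixed.

\subsection{Jacobian and Its Singular Values}

Let $\Sigma(w):=\mathrm{diag}(\Sigma_x,\Sigma_y)$. It is the derivative of $\tG$ at $\tG^{-1}(w)$, and it satisfies $\Sigma=P\Sigma P$ and $\|\Sigma\|\le\min\{1,\mu\}$. The Jacobian of $\Phi$ at $z$ is $M(\tG(z))$, where $M(w)$ is the operator on $\calD$ defined for all $w\in\Delta$ by
\[
M(w):=\Id+S\,\Sigma(w),\qquad S:=\ep P\begin{bmatrix}0&A\\-A\trans&0\end{bmatrix}P .
\]
The operator $S$ is skew-symmetric, and $\|S\|\le\kappa:=\ep\sqrt{nm}$. For $1\le r<\min\{n,m\}$, let $\sigma_r(w)$ be the $r$-th largest singular value of $X:=\ep\Sigma_x^{1/2}A\Sigma_y^{1/2}$. These functions are continuous on $\Delta$. As $X$ has rank less than $\min\{n,m\}$, we have $\sum_r\sigma_r^2=\ep^2C$.

\begin{lemma}\label{lem:jac}
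The map $\Phi$ is a diffeomorphism of $\calD$. For all $w\in\Delta$ and all integers $L\ge1$:
\begin{enumerate}
\item $\det M(w)=\prod_r(1+\sigma_r(w)^2)\ge1+\ep^2C(w)$.
\item $\|M(w)^{-L}\|\le1+\kappa L\min\{1,\mu(w)\}$.
\item If $\sigma_r(w)\ge\lambda>0$, then at least $2r$ singular values of $M(w)^{-L}$ are at most $\frac\kappa\lambda(1+\lambda^2)^{-L/2}$.
\end{enumerate}
\end{lemma}

Part 1 extends the volume expansion of~\cite{CP2019} to all step-sizes. Parts 2 and 3 describe how the expansion is distributed among directions.

\subsection{Energy and Regret}

The \emph{total regret}, which is the sum of the two players' regrets, is
\[
\Reg(T):=\max_j\sum_{t<T}[Ay^t]_j-\min_k\sum_{t<T}[A\trans x^t]_k .
\]
The increment of the energy function of~\cite{BP2018,Cheung2018} is
\[
h(w):=\ln\sum_jx_je^{\ep[Ay]_j}+\ln\sum_ky_ke^{-\ep[A\trans x]_k}=\KL(x\|x')+\KL(y\|y'),
\]
and we put $E(T):=\sum_{t<T}h(w^t)$. If the support of $w^*=(x^*,y^*)$ lies within that of $w$, let $H_{w^*}(w):=-\sum_iw_i^*\ln w_i$, summed over the strategies of both players in the support of $w^*$. The update rule gives
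\begin{equation}\label{eq:cross}
H_{w^*}(F(w))-H_{w^*}(w)=h(w)-\ep\left((x^*)\trans Ay-x\trans Ay^*\right).
\end{equation}

\begin{lemma}\label{lem:energy}
In every zero-sum game, and for every starting point:
\begin{enumerate}
\item $\frac12\ep^2e^{-2\ep}\,\nu\le h\le\frac12\ep^2e^{2\ep}\,\nu$ on $\Delta$.
\item $\ep\Reg(T)-O(1)\le E(T)\le\ep\Reg(T)$.
\item $E(T)=O(T^{1-1/d})$.
\end{enumerate}
\end{lemma}

Part 3 is an auxiliary estimate. We obtain it by adapting the induction of Robinson~\cite{Robinson1951} and Shapiro~\cite{Shapiro1958} for fictitious play, and we do not optimize its exponent.

\subsection{Hausdorff Dimension}

For $s>0$, a set is \emph{$\calH^s$-null} if it has countable covers $\{U_i\}$ with $\sum_i(\mathrm{diam}\,U_i)^s$ arbitrarily small. Its \emph{Hausdorff dimension} $\dim_H$ is the infimum of such $s$. Diffeomorphisms preserve both notions, so we may pass freely between $\calD$ and $\interior(\Delta)$. A set of dimension at most $d-2$ has volume zero, and it is disjoint from almost every line parallel to any given direction.

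\section{Unavoidability of MWU in Zero-Sum Games}\label{sect:unavoid}

Following~\cite{CP2020}, call $U\subset\Delta$ \emph{uncontrollable} if $\inf_UC>0$. We do not need $U$ to be open.

\begin{theorem}\label{thm:log}
In every zero-sum game, for every $\ep>0$ and almost every starting point,
\[
\sum_{t<T}C(w^t)\le\frac{(d+o(1))\ln T}{\ln(1+\ep^2)} .
\]
In particular, the orbit spends $O(\ln T)$ of its first $T$ rounds in each uncontrollable set.
\end{theorem}

Under (A), formula~\eqref{eq:C} gives $C=\Omega(\mu_x\mu_y)$. So for each $\delta>0$, there are only $O(\ln T)$ rounds in which neither player has a strategy of probability at least $1-\delta$. The proof applies the volume comparison of~\cite[Lemma 6]{CP2020} to individual orbits.

\begin{proof}
Let $U\subset\calD$ be a ball. Since $\Phi^T(U)$ lies in a ball of radius $O(T)$, we have
\[
\int_U\det D\Phi^T=\vol(\Phi^T(U))=O(T^d).
\]
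By Markov's inequality, the points of $U$ with $\det D\Phi^{2^i}>i^22^{id}$ have volume $O(i^{-2})$. By the Borel--Cantelli lemma, almost every point has this property for only finitely many $i$. Lemma~\ref{lem:jac}(1) shows that $\det D\Phi^T$ is non-decreasing in $T$, and so, almost everywhere,
\[
\sum_{t<T}\ln(1+\ep^2C(w^t))\le\ln\det D\Phi^T\le(d+o(1))\ln T.
\]
Finally, $\ln(1+\ep^2C)\ge C\ln(1+\ep^2)$ by concavity, because $0\le C\le1$.
\end{proof}

\section{Extremism of MWU in Zero-Sum Games}\label{sect:extremism}

\begin{definition}
The \emph{extremal domain} $\calX_\delta$ is the set of profiles $(x,y)$ in which both $x$ and $y$ have an entry at least $1-\delta$. For a given starting point, $N_\delta(T):=\#\{t<T:w^t\notin\calX_\delta\}$.
\end{definition}

The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $(A,-A)$ satisfy (B), and let $\ep>0$. There is a set $Z\subset\interior(\Delta)$ with $\dim_HZ\le d-2$ such that every starting point outside $Z$ has constants $K,K'$ for which
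\[
N_\delta(T)~\le~K\,(\Reg(T)+\ln T)\ln\frac1\delta~\le~K'\,T^{1-1/d}\ln\frac1\delta
\qquad\text{for all }T\ge2\text{ and all }0<\delta\le\tfrac12 .
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
Suppose in addition that the game has no pure Nash equilibrium, and fix
\[
0<\delta<\delta_0:=\min\{\alpha/4,\,1/(1+e^\ep)\}.
\]
From every starting point outside $Z$, the orbit enters and leaves $\calX_\delta$ infinitely often, and
\[
N_\delta(T)=\Theta(\Reg(T)),\qquad N_\delta(T)=\Omega(\sqrt T).
\]
\end{theorem}

These two theorems contain Theorems 9 and 10 of~\cite{CP2020}, and they apply directly to Rock-Paper-Scissors. They also show how a unique equilibrium $(x^*,y^*)$ is realized. Since $\Reg(T)=o(T)$, the time averages converge to it. So, outside $Z$, Player 1 plays $j$ almost purely in a fraction $x_j^*$ of the rounds.

For $2\times2$ games, Theorems~\ref{thm:main} and~\ref{thm:exact} give $N_\delta(T)=\Theta(\sqrt T)$. In larger games we do not determine the typical exponent, which lies between $1/2$ and $1-1/d$. Theorem~\ref{thm:exact} identifies this question with that of the typical regret. For the related dynamic of fictitious play, particular orbits have regret exponents arbitrarily close to one~\cite{ALW2026}.

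We next allow ties. If every row of $A$ is duplicated, then the ratio between the two copies of a row never changes, and an open set of orbits avoids $\calX_{1/4}$ forever. So the conclusion has to be reformulated. Call $A$ \emph{regular of order $r$} if, for every $(r+1)\times(r+1)$ sub-matrix $A'$, the bilinear form $u\trans A'v$ is non-degenerate on vectors with coordinate sum zero. This holds for almost all matrices, and for $r=1$ it is condition (A).

\begin{theorem}\label{thm:general}
Let $(A,-A)$ be any zero-sum game, and let $\ep>0$. For $1\le r<\min\{n,m\}$, let $Z_r$ be the set of starting points for which $\frac1T\sum_{t<T}\sigma_r(w^t)$ does not tend to $0$. Then $\dim_HZ_r\le d-2r$. Moreover, the following hold for every $\delta>0$.
\begin{enumerate}
\item Outside $Z_1$, we have $\frac1T\sum_{t<T}\Var(w^t)\to0$. In all but $o(T)$ of the first $T$ rounds, the entries $A_{jk}$ with $x^t_j\ge\delta$ and $y^t_k\ge\delta$ are all equal.
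\item Suppose $A$ is regular of order $r$. Outside $Z_r$, there are only $o(T)$ rounds $t<T$ in which both players have more than $r$ strategies of probability at least $\delta$.
\end{enumerate}
\end{theorem}

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

Complete proofs of the three theorems are in Appendix~\ref{app:extremism}. The goal is to bound $\sum_{t<T}\mu(w^t)$. We cut time into blocks of a large constant length and classify each block by its first point.

If $\mu$ is at most a constant multiple of $\nu$ there, the block gains energy in proportion to $\mu$. We charge such blocks to $E(T)$, and hence to the regret. Otherwise, (B) forces the block to start near a fixed point at which both players randomize. Run backward, a block of this second kind shrinks two directions exponentially and stretches the others at most linearly. It therefore reduces $s$-dimensional size for any given $s>d-2$.

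A block of the first kind can increase the logarithm of the $s$-dimensional size, but only in proportion to its energy gain. At time $T$, the whole reachable region has size polynomial in $T$. Pulling it back to time $0$ shows that, outside an $\calH^s$-null set, there are $O(E(T)+\ln T)$ blocks of the second kind.

\section{Dimension Analysis of MWU}\label{sect:dimension}

Bounding Hausdorff measure by covering the ellipsoids that a derivative produces is an idea of Douady and Oesterl\'e~\cite{DO1980}. They treat compact invariant sets on which the contraction is uniform. Our space is unbounded and the contraction occurs only part of the time, so we keep an account along each orbit.

For an integer $L\ge1$, let
\[
J_L(w):=M(w)^{-1}M(F(w))^{-1}\cdots M(F^{L-1}(w))^{-1}.
\]
This function is continuous on the compact set $\Delta$, and $J_L(\tG(z))=(D\Phi^L(z))^{-1}$.

\begin{definition}
A function $g:\Delta\to[0,\infty)$ is a \emph{cost function} if $\|J_L\|\le e^{g}$ on $\Delta$ and there is $\rho_1>0$ such that $g(\tG(z'))\le2g(\tG(z))$ whenever $|z-z'|\le\rho_1$.

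For $0<s\le d$ and $\gamma>0$, a set $W\subset\Delta$ is \emph{$(s,\gamma)$-thinning} if there are $\beta\in(0,1/8]$ and an integer $Q$ with $Q(4\beta)^s\le e^{-\gamma}$ such that, for each $w\in W$, the image of the unit ball under $J_L(w)$ can be covered by $Q$ balls of radius $\beta$.
\end{definition}

\begin{lemma}\label{lem:cover}
Fix $L$, a cost function $g$ and an $(s,\gamma)$-thinning set $W$. For every starting point outside an $\calH^s$-null set, and all sufficiently large $N$,
\[
\gamma\cdot\#\{i<N:w^{iL}\in W\}~\le~8d\sum_{i<N,\ w^{iL}\notin W}g(w^{iL})~+~(4d+2)\ln N .
\]
\end{lemma}

\begin{proof}
Let $\Psi:=\Phi^L$. The derivative of $\Psi^{-1}$ is $J_L\circ\tG\circ\Psi^{-1}$. It is bounded, so $\Psi^{-1}$ is Lipschitz. As $\tG$ is Lipschitz too, this derivative is uniformly continuous. Hence there is $\rho_0>0$ such that $|\zeta-\Psi(z)|\le2\rho_0$ implies
\begin{equation}\label{eq:linearize}
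|\Psi^{-1}(\zeta)-z|\le\rho_1,\qquad
\left|\Psi^{-1}(\zeta)-z-J_L(\tG(z))(\zeta-\Psi(z))\right|\le\beta\,|\zeta-\Psi(z)| .
\end{equation}
Put $f(z):=\gamma$ if $\tG(z)\in W$, and $f(z):=-8d\,g(\tG(z))$ otherwise. A \emph{piece} is a pair $(U,\rho)$ with $\emptyset\ne U\subset\calD$, $\rho>0$ and $\mathrm{diam}\,U\le\rho$. We call $\rho$ its size, and give it the weight
\[
\psi(\rho):=\max\{(\rho/\rho_0)^s,\,(\rho/\rho_0)^{4d}\}.
\]

\parabold{Step 1.} We claim that for every piece $(U,\rho)$, the set $\Psi^{-1}(U)$ is a finite union of pieces $(U_i,r_i)$ with
\begin{equation}\label{eq:onestep}
\sum_i\psi(r_i)\exp\Big(\sup_{U_i}f\Big)\le\psi(\rho).
\end{equation}
If $\rho>2\rho_0$, the standard packing bound covers $U$ by at most $(1+4\rho/\rho_0)^d\le(\rho/\rho_0)^{4d}$ balls of diameter $\rho_0$. This splits $U$ into at most $\psi(\rho)$ pieces of weight $1$. So we may assume $\rho\le2\rho_0$.

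Suppose first that some $z\in\Psi^{-1}(U)$ has $\tG(z)\in W$. The set $U$ lies in the ball of radius $\rho$ around $\Psi(z)$. By~\eqref{eq:linearize}, $\Psi^{-1}(U)$ is covered by $Q$ balls of radius $2\beta\rho$. It is thus a union of at most $Q$ pieces of size $4\beta\rho\le\rho_0$. Since $f\le\gamma$, the left side of~\eqref{eq:onestep} is at most $Q(4\beta)^s(\rho/\rho_0)^se^\gamma\le\psi(\rho)$.

Otherwise, let $g_0$ be the infimum of $g\circ\tG$ on $\Psi^{-1}(U)$, so that the supremum of $f$ there is $-8dg_0$. Every point $\zeta$ of the convex hull of $U$ is within $\rho$ of every point of $U$. By~\eqref{eq:linearize}, $g(\tG(\Psi^{-1}(\zeta)))\le2g_0$. So $\Psi^{-1}$ is $e^{2g_0}$-Lipschitz on this hull, and $(\Psi^{-1}(U),e^{2g_0}\rho)$ is a single piece of weight at most $e^{8dg_0}\psi(\rho)$. Again~\eqref{eq:onestep} holds.

\parabold{Step 2.} Let $f_N:=\sum_{i<N}f\circ\Psi^i$. Since $f_{N+1}=f+f_N\circ\Psi$, induction shows that $\Psi^{-N}(U)$ is a finite union of pieces $(U_i,r_i)$ with $\sum_i\psi(r_i)\exp(\sup_{U_i}f_N)\le\psi(\rho)$.

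Let $V\subset\calD$ be a ball. Apply this to $U=\Psi^N(V)$, which has diameter $O(N)$ and so weight $O(N^{4d})$. The pieces that meet
\[
V_N:=\{z\in V:f_N(z)>(4d+2)\ln N\}
\]
then satisfy $\sum(r_i/\rho_0)^s=O(N^{-2})$. For any $N_0$, the points that lie in infinitely many $V_N$ are covered by these pieces for $N\ge N_0$, with total $\sum r_i^s=O(1/N_0)$. So these points form an $\calH^s$-null set. Countably many balls $V$ cover $\calD$, and the lemma follows.
\end{proof}

The next lemma supplies thinning sets. Its constant $c$ does not depend on $L$.

\begin{lemma}\label{lem:thin}
Fix $1\le r<\min\{n,m\}$, $\lambda>0$ and $d-2r<s\le d$, and let $c:=\frac14(s-d+2r)\ln(1+\lambda^2)$. For every sufficiently large $L$ there is $\eta>0$ such that $\|J_L\|\le2+\kappa L$ on $\{\nu\le\eta\}$, and $W:=\{\nu\le\eta,\ \sigma_r\ge\lambda\}$ is $(s,cL)$-thinning.
\end{lemma}

\begin{proof}
Let $a_L:=\frac\kappa\lambda(1+\lambda^2)^{-L/2}$, which is at most $1$ for large $L$. The continuous function $J_L-M^{-L}$ vanishes at the fixed points of $F$, that is, on $\{\nu=0\}$. By compactness, there is $\eta>0$ such that its norm is at most $a_L$ on $\{\nu\le\eta\}$. The first claim now follows from Lemma~\ref{lem:jac}(2).

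Let $w\in W$. By Lemma~\ref{lem:jac}(3), at least $2r$ singular values of $J_L(w)$ are at most $2a_L$. So the image of the unit ball lies in a box with $2r$ sides of length $4a_L$ and $d-2r$ sides of length $2(2+\kappa L)$. This box is covered by $Q:=\lceil(2+\kappa L)/(2a_L)\rceil^{d-2r}$ cubes of side $4a_L$, each of which lies in a ball of radius $\beta:=2\sqrt d\,a_L$. As $L\to\infty$, we have $\beta\to0$ and
\[
Q(4\beta)^s=O\big(L^da_L^{\,s-d+2r}\big)=O\big(L^de^{-2cL}\big),
\]
which is eventually at most $e^{-cL}$.
\end{proof}

\section{Exceptional Starting Points}\label{sect:sharp}

Each of the dimension bounds above is attained on an open set of games.

\begin{proposition}\label{prop:stable}
Let $A$ be regular of order $r$. Suppose it has a Nash equilibrium $w^*$ in which each player uses $r+1$ strategies, and no unused strategy is a best response. Then for every $\ep>0$, the starting points whose orbits converge to $w^*$ form a set of Hausdorff dimension $d-2r$.
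\end{proposition}

\begin{proof}
Near $w^*$, the map $F$ extends smoothly to the affine hull of $\Delta$. Use as coordinates the $d-2r$ probabilities of unused strategies, and $2r$ coordinates along the face containing $w^*$. Then $DF(w^*)$ is block triangular. An unused strategy whose payoff falls short by $\theta>0$ contributes the eigenvalue $e^{-\ep\theta}<1$. The block along the face is conjugate to the operator $M(w^*)$ of the sub-game on the supports. Its eigenvalues are $1\pm\sqrt{-1}\,\sigma_i(w^*)$ for $i\le r$ (see the proof of Lemma~\ref{lem:jac}), and $\sigma_r(w^*)>0$ by regularity.

So $w^*$ is hyperbolic, and its unstable subspace is tangent to the face. By the stable manifold theorem, its local stable manifold is a $C^1$ graph over the unused coordinates. The part on which these coordinates are positive lies in $\interior(\Delta)$ and has dimension $d-2r$. Conversely, every starting point converging to $w^*$ lies in $Z_r$, so Theorem~\ref{thm:general} gives the upper bound.
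\end{proof}

For an example with any $1\le r<\min\{n,m\}$, place an identity matrix of size $r+1$ in the top-left corner, with entries $-1$ below it and entries $1$ to its right. All nearby matrices have an equilibrium of the required form. Those that also satisfy (B) and are regular of order $r$ form a non-empty open set.

In these games the exceptional orbits converge to the equilibrium. The next theorem shows that the exceptional set can be just as large when the equilibrium is fully mixed and repels every orbit.

\begin{theorem}\label{thm:RPS}
Consider Rock-Paper-Scissors, for which $d=4$. For every $\ep>0$ there are $\delta>0$ and a set of starting points of Hausdorff dimension $2$ such that, in every round, each player has two strategies of probability at least $\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:RPS}. The orbits stay near a cone in the dual space on which each player is indifferent between her two best strategies. Cycles of such double indifference are known for continuous-time fictitious play in $3\times3$ games~\cite{SSH2008}. MWU repels orbits from the cone, and we find orbits that never escape by a retract argument in the spirit of Wa\.zewski~\cite{Wazewski1947}.

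\appendix

\section{Missing Proofs in Section~\ref{sect:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:jac}]
Fix $w$, and let
\[
Y:=\Sigma^{1/2}S\Sigma^{1/2}=\begin{bmatrix}0&X\\-X\trans&0\end{bmatrix}.
\]
This operator is skew-symmetric and vanishes on $\calD^\perp$. Its non-zero eigenvalues are the non-zero numbers among $\pm\sqrt{-1}\,\sigma_r$. We have
\begin{equation}\label{eq:conj}
\Sigma^{1/2}M=(\Id+Y)\Sigma^{1/2},\qquad |(\Id+Y)u|^2=|u|^2+|Yu|^2 .
\end{equation}
Part 1 follows from $\det(\Id+S\Sigma)=\det(\Id+Y)$.

For Part 2, let $\xi_t:=M^t\xi_0$. By~\eqref{eq:conj}, $|\Sigma^{1/2}\xi_t|$ is non-decreasing in $t$. So for $t<L$,
\[
|\xi_{t+1}-\xi_t|=|S\Sigma\xi_t|\le\kappa\|\Sigma\|^{1/2}|\Sigma^{1/2}\xi_L|\le\kappa\|\Sigma\|\,|\xi_L|.
\]
Hence $|\xi_0|\le(1+\kappa L\|\Sigma\|)|\xi_L|$.

For Part 3, let $V$ be the sum of the eigenspaces of $Y\trans Y$ with eigenvalue at least $\lambda^2$. It is $Y$-invariant and has dimension at least $2r$. For $u\in V$, put $\xi:=S\Sigma^{1/2}u$. Then $\Sigma^{1/2}\xi=Yu$, so $u\mapsto\xi$ is injective. By~\eqref{eq:conj},
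\[
|M^L\xi|\ge|\Sigma^{1/2}M^L\xi|=|(\Id+Y)^LYu|\ge\lambda(1+\lambda^2)^{L/2}|u|\ge\tfrac\lambda\kappa(1+\lambda^2)^{L/2}|\xi| .
\]
The min-max characterization of singular values gives Part 3.

Finally, $\Phi$ is a local diffeomorphism by Part 1. Suppose $\Phi(z)=\Phi(\tilde z)$, and let $w=\tG(z)$ and $\tilde w=\tG(\tilde z)$. Then $z-\tilde z=-S(w-\tilde w)$, so
\[
0=\langle z-\tilde z,w-\tilde w\rangle=\sum_i(\ln w_i-\ln\tilde w_i)(w_i-\tilde w_i),
\]
which forces $w=\tilde w$. Thus $\Phi$ is injective. For any $\zeta\in\calD$, the continuous map $z\mapsto\zeta-(\Phi(z)-z)$ has bounded range, so it has a fixed point by Brouwer's theorem. Thus $\Phi$ is surjective.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
For a random variable $\xi\in[-1,1]$, Taylor's formula gives
\[
\ln\mathbb{E}e^{\ep\xi}-\ep\,\mathbb{E}\xi=\int_0^\ep(\ep-u)\,v(u)\,du,
\]
where $v(u)$ is the variance of $\xi$ under the law tilted by $e^{u\xi}$. The density of this law lies in $[e^{-2\ep},e^{2\ep}]$, so $e^{-2\ep}v(0)\le v(u)\le e^{2\ep}v(0)$. Apply this to $[Ay]_j$ with $j\sim x$ and to $-[A\trans x]_k$ with $k\sim y$. The two means cancel, and Part 1 follows.

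Part 2 follows by unrolling the update rule, which gives
\[
E(T)=\ln\sum_jx_j^0\exp\Big(\ep\sum_{t<T}[Ay^t]_j\Big)+\ln\sum_ky_k^0\exp\Big(-\ep\sum_{t<T}[A\trans x^t]_k\Big).
\]

In the proof of Part 3, constants depend only on $n,m,\ep$. The \emph{gain} of an integer interval $I=[t_1,t_2)$ is $\sum_{t\in I}h(w^t)$. Let $\bar w$ be the average of $w^t$ over $I$. When we sum~\eqref{eq:cross} with $w^*=\bar w$, the bilinear terms cancel. So the gain equals
\begin{equation}\label{eq:gain}
\sum_i\bar w_i\ln(w_i^{t_1}/w_i^{t_2}).
\end{equation}
Let $L=t_2-t_1$. Call a strategy $i$ \emph{active} in $I$ if $w_i^t\ge1/((n+m)L)$ for some $t\in I$. Each player has an active strategy, and a strategy active in a sub-interval is active in $I$. Let $E_a(L)$ be the supremum of the gain over all orbits and all intervals of length at most $L$ with at most $a$ active strategies. We show by induction that $E_a(L)=O(L^{1-1/(a-2)})$ for $3\le a\le n+m$. The case $a=n+m$ is Part 3.

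Let $a=3$. One player, say Player 2, has a single active strategy $k$, so $|y^t-\bbe_k|=O(1/L)$ for $t_1\le t\le t_2$. Bounding each KL divergence by its symmetrization gives
\[
h(w^t)\le\ep\langle x^{t+1}-x^t,Ay^t\rangle-\ep\langle y^{t+1}-y^t,A\trans x^t\rangle
=\ep\langle x^{t+1}-x^t,A\bbe_k\rangle+O(1/L).
\]
The sum over $I$ telescopes to $O(1)$.

Let $a\ge4$. Cut $I$ into at most $L/\ell+1$ windows of length at most $\ell$. Call a window \emph{full} if every strategy active in $I$ is active in it. If a full window exists, let $t_3$ be the end of the last one, and apply~\eqref{eq:gain} to $[t_1,t_3)$. A strategy active in $I$ has $w_i^{t_3}\ge e^{-2\ep\ell}/((n+m)\ell)$, so it contributes at most $O(\ell)$. Any other strategy has average probability at most $1/L$ and logarithmic ratio at most $2\ep L$, so it contributes at most $2\ep$. Each remaining window has at most $a-1$ active strategies. The gain of $I$ is therefore at most
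\[
O(\ell)+(L/\ell+1)\,E_{a-1}(\ell).
\]
Taking $\ell=\lceil L^{(a-3)/(a-2)}\rceil$ completes the induction.
\end{proof}

\section{Extremism of MWU in Zero-Sum Games}\label{app:extremism}

Given $\delta$ and $T$, a \emph{stay} is a maximal interval of rounds $t\in[0,T)$ with $w^t\in\calX_\delta$. There are at most $N_\delta(T)+1$ stays.

\begin{lemma}\label{lem:stay}
Assume (B) and $0<\delta<\delta_0$. The following hold for every starting point, with constants independent of $T$ and $\delta'$.
\begin{enumerate}
\item The sum of $\mu(w^t)$ over a stay is $O(1)$. For $0<\delta'\le1/2$, a stay has $O(\ln\frac1{\delta'})$ rounds outside $\calX_{\delta'}$.
\item If there is no pure Nash equilibrium, every stay has length $O(1+E(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In one round, a ratio $x_{j'}/x_j$ or $y_{k'}/y_k$ changes by a factor of at most $e^{2\ep}<((1-\delta)/\delta)^2$. So the strategies $j,k$ of probability at least $1-\delta$ are the same throughout a stay.

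During the stay, for $j'\ne j$, the difference $[Ay]_{j'}-[Ay]_j$ is within $4\delta$ of $A_{j'k}-A_{jk}$. Put $\theta:=\ep(\alpha-4\delta)>0$. In each round, the ratio $x_{j'}/x_j$ is multiplied by at least $e^\theta$ if $A_{j'k}>A_{jk}$, and by at most $e^{-\theta}$ otherwise. The ratio is at most $1$ throughout the stay. Hence $x_{j'}\le e^{-\theta u}$ in a round at distance $u$ from the nearer end of the stay. The same holds for Player 2, and Part 1 follows.

For Part 2, let $w^*$ be a Nash equilibrium, so that $(x^*)\trans Ay\ge x\trans Ay^*$ on $\Delta$. By~\eqref{eq:cross}, $H_{w^*}(w^t)\le H_{w^*}(w^0)+E(T)$ for $t\le T$. So each strategy in the support of $w^*$ has probability at least $\exp(-O(1+E(T)))$ in these rounds.

We claim that this support contains a row $j'$ with $A_{j'k}>A_{jk}$ or a column $k'$ with $A_{jk'}<A_{jk}$. If not, then
\[
(x^*)\trans A\bbe_k\le A_{jk}\le\bbe_j\trans Ay^*\le(x^*)\trans A\bbe_k.
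\]
Equality holds throughout, and (B) forces $w^*=(\bbe_j,\bbe_k)$, which is excluded. The ratio $x_{j'}/x_j$ or $y_{k'}/y_k$ given by the claim starts at $\exp(-O(1+E(T)))$ or more, grows by a factor of at least $e^\theta$ per round, and remains at most $1$. This bounds the length of the stay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be the set of starting points for which the estimate
\begin{equation}\label{eq:goal}
\sum_{t<T}\mu(w^t)=O(E(T)+\ln T)
\end{equation}
fails. Fix $s\in(d-2,d]$. Steps 1 and 2 show that $Z$ is $\calH^s$-null, so that $\dim_HZ\le d-2$.

\parabold{Step 1.} Take $c,L,\eta,W$ from Lemma~\ref{lem:thin} with $r=1$ and $\lambda:=\ep\alpha^2/(8\sqrt n)$. Let $\Lambda:=\max\{8/\alpha^2,2/\eta\}$. We claim that
\begin{equation}\label{eq:dichotomy}
\mu\le\Lambda\nu\qquad\text{outside }W.
\end{equation}
By (B), the conditional variance of $A_{jk}$ given $k$ is at least $\alpha^2\mu_x/2$, and given $j$ it is at least $\alpha^2\mu_y/2$. Hence $\Var\ge\alpha^2\mu/4$. At a point with $\mu>\Lambda\nu$, \eqref{eq:anova} gives
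\[
\mu^2\ge C=\Var-\nu\ge\alpha^2\mu/8>0 .
\]
So $\mu\ge\alpha^2/8$, then $C\ge\alpha^4/64$, and then $\sigma_1^2\ge\ep^2C/n\ge\lambda^2$. Also $\nu<2/\Lambda\le\eta$. The point therefore lies in $W$, which proves~\eqref{eq:dichotomy}.

\parabold{Step 2.} Let $g:=\kappa Le^{4\ep L}\mu$. Since $\mu$ is a sum of products of two coordinates, we have $\mu(F(w))\le e^{4\ep}\mu(w)$ and $\mu(\tG(z'))\le e^{4|z-z'|}\mu(\tG(z))$. By Lemma~\ref{lem:jac}(2),
\[
\|J_L(w)\|\le\prod_{t<L}\big(1+\kappa\mu(F^t(w))\big)\le e^{g(w)}.
\]
So $g$ is a cost function. By Lemma~\ref{lem:cover} and~\eqref{eq:dichotomy}, outside an $\calH^s$-null set,
\[
\#\{i<N:w^{iL}\in W\}=O\Big(\sum_{i<N}\nu(w^{iL})+\ln N\Big).
\]
Take $N=\lceil T/L\rceil$, so that $iL<T$ for $i<N$. By~\eqref{eq:dichotomy} and $\mu\le2$,
\[
\sum_{t<T}\mu(w^t)\le Le^{4\ep L}\sum_{i<N}\mu(w^{iL})
\le Le^{4\ep L}\Big(2\,\#\{i<N:w^{iL}\in W\}+\Lambda\sum_{i<N}\nu(w^{iL})\Big).
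\]
Lemma~\ref{lem:energy}(1) gives $\sum_{i<N}\nu(w^{iL})=O(E(T))$, and~\eqref{eq:goal} follows.

\parabold{Step 3.} Take a starting point outside $Z$, and let $\delta_1:=\delta_0/2$. We have $\mu>\delta_1$ outside $\calX_{\delta_1}$, so $N_{\delta_1}(T)=O(E(T)+\ln T)$. Lemma~\ref{lem:stay}(1), applied to the stays in $\calX_{\delta_1}$, gives
\[
N_\delta(T)\le N_{\delta_1}(T)+(N_{\delta_1}(T)+1)\cdot O\Big(\ln\frac1\delta\Big)
\]
uniformly in $0<\delta\le1/2$. Parts 2 and 3 of Lemma~\ref{lem:energy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $N=N_\delta(T)$. We have $h=O(\mu)$ by Lemma~\ref{lem:energy}(1) and~\eqref{eq:anova}. Each stay, and each round outside $\calX_\delta$, thus contributes $O(1)$ to $E(T)$. Hence $E(T)=O(N+1)$, and so $\Reg(T)=O(N+1)$. By Lemma~\ref{lem:stay}(2),
\[
T\le N+(N+1)\cdot O(1+E(T))=O((N+1)^2).
\]
So $N=\Omega(\sqrt T)$. Outside $Z$ we also have $N=O(\Reg(T)+\ln T)$, and the logarithm can be dropped because $N=\Omega(\sqrt T)$. Finally, both $N$ and $T-N$ tend to infinity, so the orbit enters and leaves $\calX_\delta$ infinitely often.
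\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $s\in(d-2r,d]$ and $\lambda>0$. For large $L$, take $c,\eta,W$ from Lemma~\ref{lem:thin}. The function $g:=1+\max\{0,\ln\|J_L\|\}$ is at least $1$ and uniformly continuous, so it is a cost function. It is bounded on $\Delta$, and at most $1+\ln(2+\kappa L)$ on $\{\nu\le\eta\}$.

By Lemma~\ref{lem:energy}, $\sum_{t<T}\nu(w^t)=o(T)$ on every orbit. So only $o(N)$ indices $i<N$ have $\nu(w^{iL})>\eta$. Lemma~\ref{lem:cover} now shows that, outside an $\calH^s$-null set,
\[
\limsup_{N\to\infty}\frac{\#\{i<N:\sigma_r(w^{iL})\ge\lambda\}}{N}\le\frac{8d\,(1+\ln(2+\kappa L))}{cL}.
\]
The preimages of this null set under $\Phi,\dots,\Phi^{L-1}$ are also null. After removing them, the same bound holds in every residue class modulo $L$. It therefore bounds the upper density of $\{t:\sigma_r(w^t)\ge\lambda\}$. Let $L\to\infty$, and then let $\lambda\to0$ along a sequence. As $\sigma_r$ is bounded, $Z_r$ lies in a countable union of $\calH^s$-null sets. Hence $\dim_HZ_r\le d-2r$.

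For Part 1, note that $\Var=\nu+C\le\nu+n\sigma_1^2/\ep^2$, so its time average tends to $0$ outside $Z_1$. If two unequal entries of $A$ each have probability at least $\delta^2$, then $\Var$ is at least a positive constant depending on $A$ and $\delta$. This can happen in only $o(T)$ rounds.

For Part 2, the range of $\Sigma_x^{1/2}$ consists of the vectors with coordinate sum zero that vanish outside the support of $x$, and similarly for $y$. By regularity, $\sigma_r>0$ whenever both supports have more than $r$ elements. So $\sigma_r$ has a positive lower bound on the compact set of profiles described in Part 2, and the claim follows.
\end{proof}

\section{Classical Rock-Paper-Scissors Game}\label{app:RPS}

Here $A=\left[\begin{smallmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{smallmatrix}\right]=-A\trans$. We first introduce coordinates adapted to the game. Let $P_0$ be the orthogonal projection of $\rr^3$ onto the plane of vectors with coordinate sum zero. For $\xi$ in this plane, let $\mathrm{med}(\xi)$ be its median entry, and define
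\[
\pi(\xi):=P_0\big(\min\{\xi_j-\mathrm{med}(\xi),0\}\big)_{j=1,2,3},\qquad \varphi(p,q):=p-\pi(p-q).
\]
Both maps are Lipschitz, and $(p-q,\varphi)$ is a global bi-Lipschitz coordinate system on $\calD$. The zero set of $\varphi$ is the cone
\[
\Gamma:=\{(-aP_0\bbe_j,\,-a'P_0\bbe_k):\ j\ne k,\ a,a'\ge0\}.
\]
For $z=(p,q)$, the point $\hat z:=(p-\varphi(z),q-\varphi(z))$ lies in $\Gamma$. At $\tG(\hat z)$, each player has two probabilities of at least $1/3$, and the coordinates of $\tG(z)$ and $\tG(\hat z)$ agree up to a factor $e^{2|\varphi(z)|}$.

The map $\Phi$ commutes with a simultaneous cyclic shift of both players' strategies, and with the swap $(p,q)\mapsto(q,p)$. Both symmetries preserve $|\varphi|$. For the swap, this follows from $\pi(-\xi)=\pi(\xi)-\xi$.

Let $D(w):=-\ln(x_1x_2\,y_3\max\{y_1,y_2\})$, a continuous function from $\Delta$ to $[0,\infty]$. There is an absolute constant $c_0$ such that, for $w=\tG(z)$,
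\begin{align}
|\varphi(z)|&\le c_0D(w),\label{eq:compare1}\\
D(w)&\le c_0(1+|\varphi(z)|)\qquad\text{if }x_3<\tfrac13e^{-2|\varphi(z)|}.\label{eq:compare2}
\end{align}
To see~\eqref{eq:compare1}, note that $z=P\ln w$. Replace by zero the four coordinates of $\ln w$ that occur in $D$. This moves the vector by at most $D(w)$, and the projection of the result lies in $\Gamma$. Now use that $\varphi$ is Lipschitz. In~\eqref{eq:compare2}, the condition forces $j=3$ in the representation of $\hat z$. So $D(\tG(\hat z))\le4\ln3$, and $D(w)\le4\ln3+8|\varphi(z)|$.

\begin{proof}[Proof of Theorem~\ref{thm:RPS}]
We study the dynamic on a face, deduce that orbits which move away from $\Gamma$ cannot return, and then apply a topological argument.

\parabold{Step 1.} Let $w^0\in\Delta$ satisfy $x_3=0$ and $D(w^0)<\infty$, and let $w^t=F^t(w^0)$. We claim that
\begin{equation}\label{eq:face}
D(w^t)\ge\tfrac14D(w^0)-6\ep-2\qquad\text{for all }t\ge0,
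\end{equation}
and that $D(w^t)$ is unbounded if the right side is at least $4$.

On this face $[Ax]_2-[Ax]_1=1$, so $y_2/y_1$ is multiplied by $e^\ep$ in every round. In particular, a fixed point has $y_1y_2=0$. Solving the indifference equations shows that the only fixed points with $x_3=0$ and $D<\infty$ are
\[
u=\big((\tfrac23,\tfrac13,0),(\tfrac23,0,\tfrac13)\big)\qquad\text{and}\qquad v=\big((\tfrac13,\tfrac23,0),(0,\tfrac23,\tfrac13)\big).
\]
Both have $D=\ln(81/4)<4$. From the definitions and~\eqref{eq:cross}:
\begin{itemize}
\item If $y_1>y_2$, then $\frac13D\le H_u\le\frac23D$, and one round changes $H_u$ by $h+\ep y_2$.
\item If $y_2\ge y_1$, then $\frac13D\le H_v\le\frac23D$, and one round changes $H_v$ by $h-\ep y_1$.
\end{itemize}
Let $t_0\in[0,\infty]$ be the first round with $y_2\ge y_1$. For $t<t_0$, the first item gives $D(w^t)\ge\frac12D(w^0)$. One round changes $D$ by at most $8\ep$, so $D(w^{t_0})\ge\frac12D(w^0)-8\ep$ if $t_0$ is finite. From then on $y_1^t\le e^{-\ep(t-t_0)}$, so $\sum_{t\ge t_0}\ep y_1^t\le1+\ep$. The second item gives $D(w^t)\ge\frac12D(w^{t_0})-\frac32(1+\ep)$ for $t\ge t_0$. This proves~\eqref{eq:face}.

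If $D(w^t)$ is bounded, the two items show that $\sum_th(w^t)<\infty$. Every limit point is then a fixed point with finite $D$, hence $u$ or $v$. This is impossible when the right side of~\eqref{eq:face} is at least $4$.

\parabold{Step 2.} Let $b:=\sup_z|\varphi(\Phi(z))-\varphi(z)|$, which is finite. Fix $\rho>b$ with
\[
\frac{\rho}{4c_0}-6\ep-2>\max\{4,\,c_0(1+b)\}.
\]
Call an orbit segment $z^0,\dots,z^\tau$ in $\calD$ a \emph{return} if
\[
|\varphi(z^0)|\ge\rho,\qquad|\varphi(z^t)|\le2\rho\ \text{ for }0\le t\le\tau,\qquad|\varphi(z^\tau)|\le b .
\]
We claim that there is $R$ such that every return has $|z^0|<R$.

Suppose instead that there is a sequence of returns with $|z^0|\to\infty$. Then $|\hat z^0|\to\infty$. By the symmetries, we may assume that $j=3$ and $a\to\infty$ in the representation of $\hat z^0$. Along a subsequence, $\tG(z^0)$ converges to a point $w$ with $x_3=0$. By~\eqref{eq:compare1} and~\eqref{eq:compare2}, $\rho/c_0\le D(w)<\infty$. Step 1 gives $D(F^t(w))>c_0(1+b)$ for all $t$, and $D(F^{t_*}(w))>c_0(1+2\rho)$ for some $t_*$.

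By continuity, an orbit far enough along the subsequence satisfies the same strict inequalities for $t\le t_*$, and has $x_3^t<\frac13e^{-4\rho}$ for these $t$. Then~\eqref{eq:compare2} is violated at time $t_*$ if $\tau\ge t_*$, and at time $\tau$ if $\tau<t_*$. This proves the claim.

\parabold{Step 3.} Let $w^*$ be the uniform equilibrium. By~\eqref{eq:cross}, the continuous function $H_{w^*}\circ\tG$ is non-decreasing along orbits, and it tends to infinity with $|z|$. So if $|\xi|$ is large enough, every orbit from the disc
\[
U_\xi:=\{(p,q)\in\calD:\ p-q=\xi,\ |\varphi(p,q)|\le2\rho\}
\]
has $|z^t|\ge R$ for all $t$, and hence contains no return. We claim that some orbit from $U_\xi$ has $|\varphi(z^t)|\le2\rho$ for all $t$.

Suppose not. By compactness, there is $T_0$ such that every orbit from $U_\xi$ has $|\varphi|>2\rho$ at some time $t\le T_0$. For real $t\ge0$, let $\varphi_t(z)$ be the linear interpolation of the sequence $\varphi(\Phi^i(z))$. Choose a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\rho+b]$ and $0$ on $[2\rho,\infty)$, and set
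\[
\tau(z):=\int_0^{T_0}\chi\Big(\max_{0\le t'\le t}|\varphi_{t'}(z)|\Big)\,dt .
\]
This function is continuous on $U_\xi$ and vanishes on the boundary circle. It satisfies $\tau_1\le\tau\le\tau_2$, where $\tau_1$ and $\tau_2$ are the first times at which $|\varphi_t|\ge\rho+b$ and $|\varphi_t|\ge2\rho$ respectively.

In the coordinate $\varphi$ on $U_\xi$, the continuous map $z\mapsto\varphi_{\tau(z)}(z)$ is the identity on the boundary circle. A disc does not retract onto its boundary, so this map has a zero. The orbit of that zero, from time $\lfloor\tau_1\rfloor$ to time $\lfloor\tau\rfloor$, is a return. This contradiction proves the claim.

\parabold{Step 4.} Let $V$ be the set of points whose orbits satisfy $|\varphi(z^t)|\le2\rho$ for all $t$. Along these orbits, each player always has two probabilities of at least $\delta:=\frac13e^{-4\rho}$. By Step 3, the image of $V$ under the linear map $(p,q)\mapsto p-q$ contains the exterior of a planar disc. So $\dim_HV\ge2$. The game satisfies (B), and $\tG(V)\subset Z$, so $\dim_HV\le2$ by Theorem~\ref{thm:main}.
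\end{proof}

\end{document}
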